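\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\rank}{rank}

\title{Inverse theorems for subset sums beyond quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carpenter, Defant, and Kravitz showed that an $n$-element set of positive reals with $O(n^2)$ subset sums is, apart from $O(1)$ elements, a dilate of a set of integers with sum $O(n^2)$. We extend this theorem to all growth rates in two ways. First, if an $n$-element set has at most $Kn^2$ subset sums, then one can delete $O_d(K^{1/d})$ elements so that the remaining subset sums lie in a generalized arithmetic progression of rank $d$ and size $O_d(Kn^2)$. The number of deletions is optimal for every $d$, uniformly in $K$. Second, with no deletions at all, the subset sums of any finite set of reals are covered by a linear image of the lattice points of a zonotope, and the number of these points is polynomial in the reciprocal of the Littlewood--Offord concentration probability. As an application, we prove the conjecture that the minimum number of subset sums of $n$ vectors in general position in $\RR^3$ has order $n^5$.
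\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse theorems for subset sums}
The Freiman--Ruzsa Theorem explains every set of bounded doubling by means of a generalized arithmetic progression (GAP) of comparable size. This paper is about the corresponding question for the set of \emph{subset sums}
$$\FS(A):=\left\{\sum_{a\in B}a: B\subseteq A\right\}$$
of a finite set $A\subseteq\RR$. Any $n$ distinct positive reals have at least $\binom{n+1}{2}+1$ subset sums \cite[Theorem 3]{N95}. By passing to the elements of the more common sign, one deduces that
\begin{equation}\label{eq:quadratic}
|\FS(A)|\geq |A|^2/8\quad\text{for every finite }A\subseteq\RR.
\end{equation}

Carpenter, Defant, and Kravitz \cite[Theorem 1.2]{CDK} described the sets that come within a constant factor of this bound. If $A\subseteq\RR_{>0}$ has $n$ elements and $|\FS(A)|\leq Cn^2$, then all but $O_C(1)$ elements of $A$ form a dilate of a set of positive integers with sum $O_C(n^2)$. They found the best value of the first implicit constant for large $n$; the second comes from the Freiman--Ruzsa Theorem and grows rapidly with $C$. They also gave an exact classification very near the minimum, which Chen \cite{Chen} has since extended. For faster growth, they asked \cite[Section 5.2]{CDK} whether $|\FS(A)|\leq Cn^\kappa$ forces most of $A$ into a small symmetric GAP of rank at most $\lfloor\kappa\rfloor-1$, and they singled out $\kappa=2.01$ and $\kappa=3$.

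Two other lines of work bear on this question. The inverse Littlewood--Offord theory of Tao and Vu \cite{TV09} studies the \emph{concentration probability}
$$\rho(A):=\max_{y\in\RR}\,2^{-|A|}\left|\left\{B\subseteq A:\sum_{a\in B}a=y\right\}\right|\geq\frac1{|\FS(A)|}.$$
When $|\FS(A)|\leq Cn^\kappa$, the optimal theorem of Nguyen and Vu \cite{NV} places most of $A$ in a GAP of some rank $k$ and size $O(n^{\kappa-k/2})$, which gives only $k\leq2\kappa-2$. Closer to our setting is a theorem of Conlon, Fox, and Pham \cite[Theorem 1.5]{CFP}, which builds on work of Szemer\'edi and Vu \cite{SV}. Given $n$ positive integers of size $n^{O(1)}$ and a parameter $n^\eta\leq s\leq cn/\log n$, they put all but $O(s\log n)$ of the integers in a GAP whose dilate by $cs$ has a translate inside the set of subset sums. Recent algorithms for Subset Sum \cite{CMZ,JM} use this theorem, and \cite{CMZ} upgrades it, following \cite{CHMZ}, to a description in terms of zonotopes. These structure theorems allow a fixed power of $n$ exceptional elements, however few subset sums there are.

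\subsection{Main results}
A \emph{lift} of $A$ of \emph{rank} $r$ consists of a homomorphism $\varphi:\ZZ^r\to\RR$ and vectors $\widetilde a\in\ZZ^r$, one for each $a\in A$, such that $\varphi(\widetilde a)=a$. Its \emph{widths} are the numbers $w_j:=\sum_{a\in A}|\widetilde a_j|$, and its \emph{box size} is $\prod_{j=1}^r(1+w_j)$. The subset sums of the vectors $\widetilde a$ lie in a box with side lengths $w_1,\ldots,w_r$. Hence $\FS(A)$ lies in a GAP of rank $r$ whose size is at most the box size, and in particular
\begin{equation}\label{eq:converse}
|\FS(A)|\leq\prod_{j=1}^r(1+w_j).
\end{equation}
Our first theorem is a converse to this inequality.

\begin{theorem}\label{thm:main}
Let $d,n$ be positive integers, and let $K>0$. If $A\subseteq\RR$ is an $n$-element set with $|\FS(A)|\leq Kn^2$, then one can write $A=A_1\sqcup A_2$ so that:
\begin{itemize}
\item $A_1$ has a lift of rank $d$ and box size $O_d(Kn^2)$;
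\item $|A_2|\ll_d K^{1/d}$.
\end{itemize}
\end{theorem}

Here $K$ may depend arbitrarily on $n$. The case $d=1$ says that all but $O(K)$ elements of $A$ form a dilate of a set of integers whose absolute values sum to $O(Kn^2)$, with absolute implicit constants. This is \cite[Theorem 1.2]{CDK} with linear dependence on the parameter in both conclusions at once. (We do not recover the exact constant for $|A_2|$ found in \cite{CDK}.) The linear dependence in the first conclusion is needed: consider $\{1,\ldots,m\}\cup K\cdot\{m+1,\ldots,2m\}$ for an integer $K=o(m)$.

The bound on $|A_2|$ has the right order for every $d$ and throughout the range $1\leq K\leq n^d$. To see this, let $1,\alpha_1,\ldots,\alpha_d$ be linearly independent over $\QQ$, let $1\leq m\leq n/(d+1)$, and take
$$A=[n-dm]\cup(\alpha_1+[m])\cup\cdots\cup(\alpha_d+[m]).$$
Then $|\FS(A)|\leq(n^2+1)(m+1)^d\ll_d m^dn^2$. A subset with a lift of rank $d$ spans a $\QQ$-vector space of dimension at most $d$, so it avoids one of the $d+1$ blocks altogether and therefore omits at least $m$ elements.

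Theorem~\ref{thm:main} answers the question above.

\begin{corollary}\label{cor:kappa}
Fix $\kappa\geq2$, $C>0$, and $0<\delta<1$, and set $d:=\lfloor\kappa\rfloor-1$. Let $n$ be sufficiently large, and let $A\subseteq\RR$ be an $n$-element set with $|\FS(A)|\leq Cn^\kappa$. Then deleting $O_{\kappa,C}(n^{(\kappa-2)/d})=o(n)$ elements of $A$ leaves a set with a lift of rank $d$ and box size $O_\kappa(Cn^\kappa)$. Moreover, all but $\delta n$ elements of $A$ lie in a symmetric GAP of some rank $k\leq d$ and size $O_{\kappa,\delta}(Cn^{\kappa-k})$.
\end{corollary}

Thus for $\kappa=2.01$ we get rank $1$ with $O(n^{0.01})$ exceptions, and for $\kappa=3$ we get rank $2$ with $O(n^{1/2})$ exceptions.

Our second theorem has no exceptional set. The rank must now be allowed to grow, and we replace the box by the \emph{zonotope} of the lift, namely, the Minkowski sum of line segments $Z:=\sum_{a\in A}[0,\widetilde a]$. Clearly $\FS(A)\subseteq\varphi(Z\cap\ZZ^r)$. In this theorem $A$ may be a multiset, with repeated elements treated as distinguishable.

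\begin{theorem}\label{thm:zonotope}
There is an absolute constant $C$ such that every finite multiset $A$ of reals has a lift of rank $r\leq C\log(1/\rho(A))$ whose zonotope $Z$ satisfies $|Z\cap\ZZ^r|\leq\rho(A)^{-C}$. In particular,
$$\rho(A)^{-1}\leq|\FS(A)|\leq|Z\cap\ZZ^r|\leq\rho(A)^{-C}\leq|\FS(A)|^C.$$
\end{theorem}

Up to the exponent, this characterizes the sets with at most $N$ subset sums for every $N$. It is also an inverse Littlewood--Offord theorem that is valid for all values of $\rho(A)$. The inequality $|\FS(A)|\leq\rho(A)^{-C}$ improves on a theorem of Jain, Sah, and Sawhney \cite{JSS}. Sharpening work of Nederlof, Pawlewicz, Swennenhuis, and W\k{e}grzycki \cite{NPSW}, they showed for $n^{-2}\leq\varepsilon\leq1$ that $\rho(A)\geq2^{-\varepsilon n}$ implies $|\FS(A)|\leq2^{O(\sqrt\varepsilon n)}$. We obtain $2^{O(\varepsilon n)}$, which is best possible up to the implicit constant.

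Finally, we apply Theorem~\ref{thm:main} to vectors in general position. As in \cite{CDK}, let $f_d(n,m)$ be the minimum of $|\FS(A)|$ over the $n$-element sets $A\subseteq\RR^d$ that have at most $m$ elements in each proper subspace. It was shown there that $n^4\ll f_3(n,2)\ll n^5$, and the upper bound was conjectured to be tight \cite[Conjecture 5.1]{CDK}.

\begin{theorem}\label{thm:general-position}
Fix integers $d\geq3$ and $m\geq d-1$, and set
$$e_d:=d+\min_{j\in\ZZ_{>0}}\left(j+\frac{d-2}{j}\right).$$
Then $f_d(n,m)\gg_{d,m}n^{e_d}$. The matching bound $f_d(n,m)\ll_d n^{e_d}$ holds if $d\in\{3,4\}$ or if $m$ is sufficiently large in terms of $d$. In particular, $f_3(n,2)\asymp n^5$ and $f_4(n,3)\asymp n^7$.
\end{theorem}

\subsection{Notation and terminology}
The notations $f\ll g$ and $f=O(g)$ are synonymous, $f\asymp g$ means $f\ll g\ll f$, and subscripts list the parameters on which implicit constants may depend. We put $[n]:=\{1,\ldots,n\}$. For a set $B$, we write $kB$ for the $k$-fold sumset, $c\cdot B$ for the dilate by $c$, and $\overline B:=B\cup\{0\}$. The \emph{doubling} of $B$ is $|2B|/|B|$. All subspaces are linear.

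\subsection{Outline}
Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:kappa}. Section~\ref{sec:zonotope}, which can be read independently, treats Theorem~\ref{thm:zonotope}. We deduce Theorem~\ref{thm:general-position} in Section~\ref{sec:Rd} and list some open problems in Section~\ref{sec:open}.

\section{Structure in bounded rank}\label{sec:main}

The main step toward Theorem~\ref{thm:main} is to show that after very few elements of $A$ are deleted, the set of subset sums \emph{itself} has bounded doubling. The bound will not depend on $K$, so the Freiman--Ruzsa Theorem will give a lift at the cost of only a constant factor. Counting lattice points then shows that few elements use more than the $d$ widest coordinates.

To obtain bounded doubling, we adapt the strategy of Conlon, Fox, and Pham \cite{CFP}: pass to a subset whose iterated sumsets are stable under deletions, and then choose elements greedily. The new feature is that we work relative to a part $X\subseteq A$ that has already been understood. The number of deletions is then governed by $|\FS(A)|/|\FS(X)|$ rather than by $n$. One round of the argument handles half of $A$, after which this ratio is $O(K)$, and a second round handles the rest.

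\subsection{Covering and absorbing}
A \emph{symmetric GAP} of rank $r$ is a set $Q=\varphi(\widetilde Q)$, where $\varphi:\ZZ^r\to\RR$ is a homomorphism and $\widetilde Q=\ZZ^r\cap\prod_j[-s_j,s_j]$ for positive integers $s_j$. It is \emph{$2$-proper} if $\varphi$ is injective on $2\widetilde Q$. In that case each $x\in Q$ has a unique preimage $\widetilde x\in\widetilde Q$, and $|kQ|\leq k^r|Q|$ for all $k\geq1$.

We use two standard facts about a finite set $F\subseteq\RR$ with doubling at most $D$. The Pl\"unnecke--Ruzsa Inequality \cite[Chapter 6]{TV} says that $|kF-\ell F|\leq D^{k+\ell}|F|$. The Freiman--Ruzsa Theorem (see \cite[Theorem 5.33]{TV} and \cite[Corollary 1.18]{TV08}) says that $F$ lies in a $2$-proper symmetric GAP of rank $O_D(1)$ and size $O_D(|F|)$. We also need a form of Ruzsa's covering lemma.

\begin{lemma}\label{lem:covering}
All nonempty finite sets $B,F,P\subseteq\RR$ satisfy
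$$|B+P|\leq\frac{|P+F-F|}{|F|}\,|B+F|.$$
In particular, if $F$ has doubling at most $D$, then $|B+2F|\leq D^4|B+F|$.
\end{lemma}

\begin{proof}
Let $B'\subseteq B$ be maximal such that the translates $b+F$ with $b\in B'$ are disjoint. Then $|B'|\leq|B+F|/|F|$ and $B\subseteq B'+F-F$, which gives the first claim. For the second, take $P=2F$ and use $|3F-F|\leq D^4|F|$.
\end{proof}

The next lemma lets us add arbitrarily many small elements at a bounded cost. Its rounding step is a case of the Shapley--Folkman Lemma; similar rounding is applied to subset sums in \cite{CFP,CHMZ,CMZ}.

\begin{lemma}\label{lem:absorb}
Let $P\subseteq\RR$ be finite and nonempty, and let $F,V\subseteq P$. If $|2P|\leq D|F|$, then $F+\FS(V)$ has doubling $O_D(1)$.
\end{lemma}

\begin{proof}
The set $P$ has doubling at most $D$ and size at most $D|F|$, so it lies in a $2$-proper symmetric GAP $Q$ of rank $r=O_D(1)$ and size $O_D(|F|)$. Let $\Omega\subseteq\RR^r$ be the convex hull of $\widetilde Q$, let $\widetilde V:=\{\widetilde v:v\in V\}$, and let $Z:=\sum_{v\in V}[0,\widetilde v]$. For $z\in Z$, a vertex of the polytope $\{t\in[0,1]^V:\sum_vt_v\widetilde v=z\}$ has at most $r$ non-integer coordinates. Hence
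$$Z\subseteq\FS(\widetilde V)+r\cdot\Omega.$$

Since $Z$ is convex and centrally symmetric, the usual volume argument in its span covers $2\cdot Z$ by at most $5^r$ translates of $Z$. Rounding a translation vector to a nearest integer point changes it by an element of $\Omega$. Thus there is $W\subseteq\ZZ^r$ with $|W|\leq5^r$ and
$$2\FS(\widetilde V)\subseteq2\cdot Z\subseteq W+\FS(\widetilde V)+(r+1)\cdot\Omega.$$
The integer points of $(r+1)\cdot\Omega$ form the set $(r+1)\widetilde Q$, so $2\FS(V)\subseteq\varphi(W)+\FS(V)+(r+1)Q$. As $F\subseteq Q$, Lemma~\ref{lem:covering} gives
$$|2F+2\FS(V)|\leq5^r|\FS(V)+(r+3)Q|\leq5^r\,\frac{|(r+5)Q|}{|F|}\,|\FS(V)+F|,$$
and $|(r+5)Q|\ll_D|F|$.
\end{proof}

\subsection{Extending a set of small doubling}
We first give a criterion for a single new element to create many new subset sums.

\begin{lemma}\label{lem:growth}
Let $B,F,Y\subseteq\RR$ be finite sets, with $B,F$ nonempty, and let $h$ be a positive integer. Suppose that $F$ has doubling at most $D$, and set $S:=B+F$. If $|F+h\overline Y|>2D^4|S|$, then some $y\in Y$ satisfies
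$$|S+\{0,y\}|\geq\left(1+\frac1{2h}\right)|S|.$$
\end{lemma}

\begin{proof}
Suppose there is no such $y$. The function $z\mapsto|(S+z)\setminus S|$ is subadditive, so it is at most $|S|/2$ on $h\overline Y$. Consequently, for each $u\in F+h\overline Y$, at least $|S|/2$ elements $s\in S$ satisfy $s+u\in S+F$. The pair $(s,s+u)$ determines $u$, so
$$|F+h\overline Y|\cdot|S|/2\leq|S|\cdot|S+F|\leq D^4|S|^2$$
by Lemma~\ref{lem:covering}. This contradicts the hypothesis.
\end{proof}

Note that $2h$ increments of this kind at least double the size of a set.

\begin{proposition}\label{prop:extend}
Let $D,R\geq1$ and $0<\varepsilon\leq1$. Let $X,Y\subseteq\RR$ be disjoint finite sets such that $\FS(X)$ has doubling at most $D$ and $|\FS(X\cup Y)|\leq R|\FS(X)|$. Then there is $Y_0\subseteq Y$ such that $|Y\setminus Y_0|\ll_{D,\varepsilon}R^\varepsilon$ and $\FS(X\cup Y_0)$ has doubling $O_{D,\varepsilon}(1)$.
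\end{proposition}

\begin{proof}
By increasing $R$, we may assume that it is large in terms of $D,\varepsilon$; in particular $R\geq2D^4$. Choose a power of two $H=2^J$ with $R^{\varepsilon/4}\leq H\leq R^{\varepsilon/2}$, and set $E:=\lceil16/\varepsilon\rceil$, so that $H^{E/2}\geq R^2$. Write $F:=\FS(X)$, and for $Y'\subseteq Y$ define
$$g_{Y'}(h):=|F+h\overline{Y'}|/|F|.$$
This quantity is at least $1$ and is weakly increasing in both $h$ and $Y'$.

\smallskip
\emph{Step 1: Bounding the iterated sumsets.} Start with $U=\emptyset$. As long as $g_{Y\setminus U}(H)>R^2$, Lemma~\ref{lem:growth} applies to $S=\FS(X\cup U)$, because $2D^4|S|\leq R^2|F|$. We can then add an element of $Y\setminus U$ to $U$ and multiply $|S|$ by at least $1+1/(2H)$. Since $|F|\leq|S|\leq R|F|$, this happens $O(H\log R)$ times. Discarding $U$ leaves a set $Y_1\subseteq Y$ with $g_{Y_1}(H)\leq R^2$.

\smallskip
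\emph{Step 2: Stabilizing.} Start with $Y'=Y_1$. If we can delete at most $H$ elements of $Y'$ so as to reduce one of the numbers $g_{Y'}(2^j)$, $0\leq j\leq J$, by a factor of at least $2$, then we do so and repeat. These $J+1$ numbers never increase and stay between $1$ and $R^2$, so there are $O(\log^2R)$ rounds. Call the final set $Y_0$, and write $g:=g_{Y_0}$. Then $|Y\setminus Y_0|\ll H\log^2R\ll_\varepsilon R^\varepsilon$, and
\begin{equation}\label{eq:stable}
g_{Y_0\setminus U}(2^j)>g(2^j)/2\quad\text{whenever }|U|\leq H\text{ and }0\leq j\leq J.
\end{equation}

\smallskip
\emph{Step 3: Choosing a scale.} Let $i\in\{0,\ldots,J\}$ minimize $2^{-Ei}g(2^i)$, and set $h:=2^i$. Then
\begin{equation}\label{eq:scale}
g(2^j)\geq2^{-E(i-j)}g(h)\quad\text{for }0\leq j\leq i.
\end{equation}
Also $h^{-E}\leq h^{-E}g(h)\leq H^{-E}g(H)\leq H^{-E/2}$, so $h\geq H^{1/2}\geq R^{\varepsilon/8}$.

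\smallskip
\emph{Step 4: Filling.} For $0\leq j\leq i$, define the threshold
$$\sigma_j:=\frac{2^{-E(i-j)}g(h)|F|}{4D^4}.$$
Suppose that $U\subseteq Y_0$ has $|U|\leq H$ and $|\FS(X\cup U)|<\sigma_j$. By \eqref{eq:stable} and \eqref{eq:scale}, we have $g_{Y_0\setminus U}(2^j)|F|>2D^4\sigma_j$. Lemma~\ref{lem:growth} therefore supplies an element of $Y_0\setminus U$ whose addition to $U$ multiplies $|\FS(X\cup U)|$ by at least $1+2^{-j-1}$.

Set $c:=\lceil\log_2(16E)\rceil$; we have $i>c$ because $R$ is large. Starting afresh from $U=\emptyset$, add elements in this way until $|\FS(X\cup U)|$ has reached each of $\sigma_0,\ldots,\sigma_{i-c}$ in turn. Since $\sigma_0\leq R^2|F|$, reaching $\sigma_0$ takes at most $4\log_2R+2$ elements. Passing from $\sigma_{j-1}$ to $\sigma_j=2^E\sigma_{j-1}$ takes at most $E2^{j+1}$ elements. The total is at most
$$4\log_2R+2+E2^{i-c+2}\leq4\log_2R+2+h/4\leq h/2,$$
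so the condition $|U|\leq H$ holds throughout. We end with $U\subseteq Y_0$ such that $|U|\leq h/2$ and such that $F':=\FS(X\cup U)$ satisfies $|F'|\geq\sigma_{i-c}\gg_{D,\varepsilon}g(h)|F|$.

\smallskip
\emph{Step 5: Absorbing.} The set $P:=F+(h/2)\overline{Y_0}$ contains both $F'$ and $Y_0$. By Lemma~\ref{lem:covering},
$$|2P|=|2F+h\overline{Y_0}|\leq D^4g(h)|F|\ll_{D,\varepsilon}|F'|.$$
Lemma~\ref{lem:absorb} now shows that $F'+\FS(Y_0\setminus U)=\FS(X\cup Y_0)$ has doubling $O_{D,\varepsilon}(1)$.
\end{proof}

Two applications of this proposition make \eqref{eq:converse} an equality up to a constant factor.

\begin{proposition}\label{prop:lift}
Let $d,n$ be positive integers, let $0<\varepsilon\leq1$, and let $K\leq n^d$. If $A\subseteq\RR$ is an $n$-element set with $|\FS(A)|\leq Kn^2$, then some $A'\subseteq A$ with $|A\setminus A'|\ll_{d,\varepsilon}K^\varepsilon$ has a lift of rank $O_{d,\varepsilon}(1)$ and box size $O_{d,\varepsilon}(|\FS(A')|)$.
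\end{proposition}

\begin{proof}
We first find $A'$ such that $\FS(A')$ has doubling $O_{d,\varepsilon}(1)$. If $n=O_d(1)$, then $A'=A$ works, so assume that $n$ is large. Apply Proposition~\ref{prop:extend} to the pair $(\emptyset,A)$ with $R=n^{d+2}$ and exponent $1/(2d+4)$. This gives $X\subseteq A$ with $|X|\geq n-O_d(\sqrt n)\geq n/2$ such that $\FS(X)$ has doubling $O_d(1)$. By \eqref{eq:quadratic}, we have $|\FS(A)|\leq32K|\FS(X)|$. Applying the proposition to the pair $(X,A\setminus X)$ with $R=32K$ and exponent $\varepsilon$ produces $A'$.

Now let $Q\supseteq\FS(A')$ be a $2$-proper symmetric GAP given by the Freiman--Ruzsa Theorem. Its coordinates define a lift of $A'$. By $2$-properness, $\widetilde{x+y}=\widetilde x+\widetilde y$ whenever $x,y,x+y\in Q$. Induction on $|B|$ then shows, for each $B\subseteq A'$, that $\sum_{a\in B}\widetilde a$ is the preimage of $\sum_{a\in B}a$ in $\widetilde Q$. Taking $B=\{a:\widetilde a_j>0\}$ and $B=\{a:\widetilde a_j<0\}$ gives $w_j\leq2s_j$. Thus the box size is at most $|Q|\ll_{d,\varepsilon}|\FS(A')|$.
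\end{proof}

\subsection{Reducing to rank $d$}
A typical element contributes only an $O(1/n)$ fraction of each width. The following lemma records what this implies.

\begin{lemma}\label{lem:markov}
Let $0<\delta<1$, and consider a lift of rank $r\geq1$ of a nonempty $n$-element set $A$, with widths $w_1\geq\cdots\geq w_r$. Let $k$ be the number of indices $j$ with $w_j\geq\delta n/r$. Then there are positive integers $s_1,\ldots,s_k$ such that all but at most $\delta n$ of the vectors $\widetilde a$ lie in $\prod_{j=1}^k[-s_j,s_j]\times\{0\}^{r-k}$, and
$$(1-\delta)n\leq\prod_{j=1}^k(2s_j+1)\ll_{r,\delta}n^{-k}w_1\cdots w_k.$$
\end{lemma}

\begin{proof}
For $j\in[r]$, set $s_j:=\lfloor rw_j/(\delta n)\rfloor$, which is positive exactly when $j\leq k$. By Markov's inequality, at most $\delta n/r$ elements have $|\widetilde a_j|>s_j$. This gives the containment, and the lower bound follows because the vectors $\widetilde a$ are distinct. For the upper bound, use $2s_j+1\leq3rw_j/(\delta n)$ for $j\leq k$.
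\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whenever $n\ll_dK^{1/d}$, we can take $A_1=\emptyset$; call this the trivial case. It includes the case $n=O_d(1)$, since $K\geq1/8$ by \eqref{eq:quadratic}. We may therefore assume that $K\leq n^d$ and apply Proposition~\ref{prop:lift} with $\varepsilon=1/d$. Outside the trivial case, the resulting set $A'$ has at least $n/2$ elements. After appending zero coordinates and reordering, its lift has rank $r$ with $d<r\ll_d1$ and widths $w_1\geq\cdots\geq w_r$ with $\prod_j(1+w_j)\ll_dKn^2$.

Apply Lemma~\ref{lem:markov} to $A'$ with $\delta=1/2$. We obtain $k$ such that
$$w_1\cdots w_k\gg_dn^{k+1}\quad\text{and}\quad w_j<n\text{ for all }j>k.$$
If $k=0$, then $n\ll_d1$, and if $k>d$, then $K\gg_dn^d$; both belong to the trivial case. If $1\leq k\leq d$, then
$$Kn^2\gg_dw_1\cdots w_{d+1}\gg_dn^{k+1}w_{d+1}^{d+1-k}\geq n^2w_{d+1}^d,$$
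so $w_{d+1}\ll_dK^{1/d}$. Let $A_1$ consist of those $a\in A'$ with $\widetilde a_j=0$ for all $j>d$. The first $d$ coordinates give the required lift of $A_1$, and
$$|A\setminus A_1|\leq|A\setminus A'|+w_{d+1}+\cdots+w_r\ll_dK^{1/d}.$$
Taking $A_2:=A\setminus A_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
The first assertion is Theorem~\ref{thm:main} with $K=Cn^{\kappa-2}$; note that $\kappa-2<d$. For the second, we have $|A_2|\leq\delta n/2$ when $n$ is large, and we apply Lemma~\ref{lem:markov} to $A_1$ with $\delta/2$ in place of $\delta$.
\end{proof}

\section{Structure without exceptional elements}\label{sec:zonotope}

In this section $A=\{a_1,\ldots,a_n\}$ is a multiset, and we study its lattice of relations
$$\Lambda:=\{x\in\ZZ^n:x_1a_1+\cdots+x_na_n=0\}.$$
Each primitive sublattice $M\subseteq\Lambda$ gives a lift of $A$ to the free abelian group $\ZZ^n/M$. The zonotope of this lift has few lattice points if $M$ has small determinant and small corank. On the other hand, if $\rho(A)$ is large, then $\Lambda$ has large Gaussian mass. The reverse Minkowski theory of Regev and Stephens-Davidowitz \cite{RSD} connects these two properties, but only up to a factor exponential in the rank, and we cannot afford to lose $e^{O(n)}$. We therefore use the inclusion $\Lambda\subseteq\ZZ^n$ to break $\Lambda$ into pieces of two kinds. Pieces of rank $1$ can be treated directly, and the other pieces are so sparse that an exponential loss is harmless.

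\subsection{Gaussian mass}
The determinant of a lattice is its covolume in its span, and $\det\{0\}=1$. A sublattice $M\subseteq\Gamma$ is \emph{primitive} if $M=\Gamma\cap\operatorname{span}(M)$. In that case we identify $\Gamma/M$ with the orthogonal projection of $\Gamma$ to $M^\perp$, so that $\det\Gamma=\det M\cdot\det(\Gamma/M)$. Call $\Gamma$ \emph{$t$-sparse} if $\det W\geq t^{\rank W}$ for every sublattice $W\subseteq\Gamma$. A $1$-sparse lattice of determinant $1$ is called \emph{stable}. For $s>0$, define
$$\Theta_s(\Gamma):=\sum_{x\in\Gamma}e^{-\pi\|x\|_2^2/s^2}\quad\text{and}\quad\theta(s):=\Theta_s(\ZZ).$$
Poisson summation gives $\theta(s)=s\theta(1/s)\geq s$. It also gives (see \cite[Section 2.1]{RSD})
\begin{equation}\label{eq:submult}
\Theta_s(\Gamma)\leq\Theta_s(M)\,\Theta_s(\Gamma/M)\quad\text{for every primitive }M\subseteq\Gamma.
\end{equation}

We rely on two deep results. Regev and Stephens-Davidowitz \cite[Section 6]{RSD} proved that a stable lattice of rank $k$ has covering radius $O(L_k\sqrt k)$, where $L_k$ is the supremum of the isotropic constants of symmetric convex bodies of dimension at most $k$. Klartag and Lehec \cite{KL}, in resolving the slicing problem, proved that $L_k=O(1)$. Thus \emph{every stable lattice of rank $k$ has covering radius $O(\sqrt k)$}. The next lemma is a standard consequence; the Voronoi cell argument comes from \cite{CDLP}.

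\begin{lemma}\label{lem:reverse}
There is an absolute constant $C_0\geq2$ such that $\Theta_t(\Gamma)\leq C_0^{\rank\Gamma}$ for every $t>0$ and every $t$-sparse lattice $\Gamma$.
\end{lemma}

\begin{proof}
By scaling, we may take $t=1$. Suppose first that $\Gamma$ is stable of rank $k$. Its Voronoi cell $\mathcal V$ is symmetric, has volume $1$, and lies in a ball of radius $O(\sqrt k)$ about the origin. Pairing $y$ with $-y$ gives
$$1=\sum_{x\in\Gamma}\int_{\mathcal V}e^{-\pi\|x+y\|_2^2}\,dy\geq\Theta_1(\Gamma)\int_{\mathcal V}e^{-\pi\|y\|_2^2}\,dy\geq\Theta_1(\Gamma)\,C_0^{-k}$$
for a suitable $C_0$. For a general nonzero $\Gamma$, choose a nonzero sublattice $W$ minimizing $\lambda:=(\det W)^{1/\rank W}$. Then $\lambda\geq1$, the sublattice $W$ is primitive, $\lambda^{-1}\cdot W$ is stable, and $\Gamma/W$ is $\lambda$-sparse and hence $1$-sparse. Since $\Theta_1(W)\leq\Theta_1(\lambda^{-1}\cdot W)$, the lemma follows from \eqref{eq:submult} by induction on the rank.
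\end{proof}

For the rest of this section we fix the absolute constant $T:=C_0^2\geq4$. Since $\theta(T)\geq T$, we have
\begin{equation}\label{eq:sparse}
\Theta_T(\Gamma)\leq T^{k/2}\leq\theta(T)^k\,T^{-k/2}\quad\text{if $\Gamma$ is $T$-sparse and }\rank\Gamma\leq k.
\end{equation}
A Fourier comparison of the kind that is usual in Littlewood--Offord theory (see \cite[Chapter 7]{TV}) gives a lower bound for the mass of $\Lambda$.

\begin{lemma}\label{lem:compare}
We have $\Theta_T(\Lambda)\geq\rho(A)^{T^2}\theta(T)^n$.
\end{lemma}

\begin{proof}
Let $\xi$ be Haar-distributed on the annihilator of $\Lambda$ in $(\RR/\ZZ)^n$, so that $x\mapsto\mathbb E\,e^{2\pi ix\cdot\xi}$ is the indicator function of $\Lambda$ on $\ZZ^n$. The vectors of $\{0,1\}^n$ that produce a given subset sum are those in one coset of $\Lambda$. Hence
$$\rho(A)\leq\mathbb E\prod_{j=1}^n|\cos\pi\xi_j|\quad\text{and}\quad\frac{\Theta_T(\Lambda)}{\theta(T)^n}=\mathbb E\prod_{j=1}^n\psi(\xi_j),$$
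where $\psi(u):=\theta(T)^{-1}\sum_{m\in\ZZ}e^{-\pi m^2/T^2}e^{2\pi imu}$. For $|u|\leq1/2$, Poisson summation and the pairing of $m$ with $-m$ give
$$\psi(u)=\frac{\sum_me^{-\pi T^2(m+u)^2}}{\sum_me^{-\pi T^2m^2}}\geq e^{-\pi T^2u^2}\geq(\cos\pi u)^{T^2},$$
where the last step uses $\cos\pi u\leq e^{-\pi^2u^2/2}\leq e^{-\pi u^2}$. Now apply Jensen's inequality.
\end{proof}

\subsection{Filtering the lattice of relations}
Call a lattice $\Gamma$ of rank $k$ \emph{admissible} if one of the following holds:
\begin{enumerate}
\item $k=1$ and $1\leq\det\Gamma\leq T$;
\item $\Gamma$ is $T$-sparse and $\det\Gamma\leq T^{2k}$.
\end{enumerate}
For these lattices we can bound the Gaussian mass with no extra constant factor.

\begin{lemma}\label{lem:admissible}
Every admissible lattice $\Gamma$ satisfies $\Theta_T(\Gamma)\leq\theta(T)^{\rank\Gamma}(\det\Gamma)^{-1/4}$.
\end{lemma}

\begin{proof}
In case (2), this follows from \eqref{eq:sparse}. In case (1), we have $\Theta_T(\Gamma)=\theta(T/\ell)$ with $\ell:=\det\Gamma$. Differentiating the identity $\theta(s)=s\theta(1/s)$ shows that for $s\geq1$,
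$$\frac{s\theta'(s)}{\theta(s)}=1-\frac{4\pi\sum_{m\geq1}m^2s^2e^{-\pi m^2s^2}}{\theta(1/s)}\geq1-4\pi\sum_{m\geq1}m^2e^{-\pi m^2}>\frac14.$$
Here we used that $\theta(1/s)\geq1$, that $ye^{-y}$ decreases for $y\geq1$, and that the last subtracted quantity is $0.543\ldots$. Integrating against $ds/s$ from $T/\ell$ to $T$ gives $\theta(T/\ell)\leq\ell^{-1/4}\theta(T)$.
\end{proof}

The heart of the argument is the following decomposition, which we build one coordinate at a time.

\begin{proposition}\label{prop:chain}
Every lattice $L\subseteq\ZZ^n$ has a chain of primitive sublattices $\{0\}=M_0\subseteq\cdots\subseteq M_q=M$ such that each $M_j/M_{j-1}$ is admissible and $L/M$ is $T^2$-sparse.
\end{proposition}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $L':=L\cap\{x_n=0\}$, which is primitive in $L$, and let $M'$ be the last term of a chain for $L'$. Set $\Gamma:=L/M'$. Projection to $(M')^\perp$ preserves the last coordinate. Hence $x_n$ is integer-valued on $\Gamma$, and $\Gamma':=\Gamma\cap\{x_n=0\}$ equals $L'/M'$, which is $T^2$-sparse. We claim that
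\begin{equation}\label{eq:interlace}
\det W\geq T^{2k-2}\quad\text{for every sublattice $W\subseteq\Gamma$ of rank }k\geq1.
\end{equation}
This is clear if $W\subseteq\Gamma'$. Otherwise $W$ is generated by $W\cap\Gamma'$, which has rank $k-1$, together with one vector at distance at least $1$ from the hyperplane $\{x_n=0\}$. Then $\det W\geq\det(W\cap\Gamma')\geq T^{2k-2}$, as claimed.

Next we extend the chain to a term $M''$ for which $L/M''$ is $T$-sparse. If every nonzero vector of $\Gamma$ has length at least $T$, then $M'':=M'$ works, by \eqref{eq:interlace} and the inequality $2k-2\geq k$ for $k\geq2$. Otherwise, let $v$ be a shortest nonzero vector of $\Gamma$, and let $M''\subseteq L$ be the preimage of the primitive sublattice $\ZZ v$. We have $1\leq\|v\|_2<T$ by \eqref{eq:interlace}, so $M''/M'$ is admissible. A sublattice of $L/M''=\Gamma/\ZZ v$ of rank $k\geq1$ has a preimage of rank $k+1$ in $\Gamma$. By \eqref{eq:interlace}, its determinant is therefore at least $T^{2k}/\|v\|_2\geq T^k$, as required.

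Finally, among the primitive sublattices $M\subseteq L$ that contain $M''$ and satisfy
$$\det(M/M'')\leq T^{2\rank(M/M'')},$$
choose one of largest rank. (The lattice $M''$ is a candidate.) The quotient $M/M''$ is a sublattice of $L/M''$, so it is $T$-sparse and hence admissible. If $L/M$ had a sublattice $W$ with $\det W<T^{2\rank W}$, then the preimage in $L$ of $(L/M)\cap\operatorname{span}(W)$ would be a candidate of larger rank. Thus $L/M$ is $T^2$-sparse.
\end{proof}

\subsection{From determinants to zonotopes}

\begin{proof}[Proof of Theorem~\ref{thm:zonotope}]
Apply Proposition~\ref{prop:chain} to $\Lambda$, and set $r:=n-\rank M$. Using \eqref{eq:submult} and Lemma~\ref{lem:admissible} along the chain gives
$$\Theta_T(M)\leq\theta(T)^{n-r}(\det M)^{-1/4}.$$
The lattice $\Lambda/M$ is $T$-sparse and has rank at most $r$, so $\Theta_T(\Lambda/M)\leq\theta(T)^rT^{-r/2}$ by \eqref{eq:sparse}. Multiplying these bounds and comparing with Lemma~\ref{lem:compare}, we find that
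\begin{equation}\label{eq:det}
T^{4r}(\det M)^2\leq\rho(A)^{-8T^2}.
\end{equation}
Since $\det M\geq1$, this proves the bound on $r$.

The lattice $\Lambda$ is primitive in $\ZZ^n$, and hence so is $M$. Choose an integer matrix $\Phi$ that defines a surjection $\ZZ^n\to\ZZ^r$ with kernel $M$. The map $x\mapsto\sum_jx_ja_j$ vanishes on $M$, so it equals $\varphi\circ\Phi$ for some homomorphism $\varphi:\ZZ^r\to\RR$. Thus the columns of $\Phi$ form a lift of $A$; let $Z$ be its zonotope. The rows of $\Phi$ form a basis of $\ZZ^n\cap M^\perp$, and this lattice has the same determinant as $M$ because $M$ is primitive. Writing $\Phi_J$ for the submatrix with column set $J$, we obtain from the Cauchy--Binet formula that
$$\sum_{|J|=r}(\det\Phi_J)^2=(\det M)^2.$$

Stanley's formula \cite[Theorem 2.2]{Sta} states that $|Z\cap\ZZ^r|=\sum_I\gamma(I)$, where $I$ ranges over the index sets of linearly independent columns and $\gamma(I)$ is the greatest common divisor of the maximal minors of $\Phi_I$ (with $\gamma(\emptyset)=1$). Each such $I$ lies in an $r$-element set $J$ with $\det\Phi_J\neq0$, and $\gamma(I)$ divides $\det\Phi_J$ by Laplace expansion. Since all of the minors are integers,
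$$|Z\cap\ZZ^r|\leq2^r\sum_{|J|=r}|\det\Phi_J|\leq2^r\sum_{|J|=r}(\det\Phi_J)^2=2^r(\det M)^2.$$
By \eqref{eq:det}, the theorem holds with $C=8T^2$.
\end{proof}

\section{Subset sums in $\RR^d$}\label{sec:Rd}

Theorem~\ref{thm:main} reduces Theorem~\ref{thm:general-position} to the question of how many points of a box can avoid clustering in subspaces. We quote the relevant results, for integers $1\leq q<k$.
\begin{itemize}
\item[(a)] If $s_1,\ldots,s_k$ are positive integers, then $\ZZ^k\cap\prod_j[-s_j,s_j]$ can be covered by $O_k\big((s_1\cdots s_k)^{(k-q)/(k-1)}\big)$ subspaces of dimension $q$. This follows from the covering theorem of Balko, Cibulka, and Valtr \cite{BCV} for symmetric convex bodies, since the successive minima of the box are the numbers $1/s_j$.
\item[(b)] There is $c=c(k,q)$ such that for every $N$, some subset of $[N]^k$ of size $\gg_kN^{k(k-q)/(k-1)}$ has at most $c$ points in each subspace of dimension $q$. This is due to Sudakov and Tomon \cite{ST}. For $q=k-1$, B\'ar\'any, Harcos, Pach, and Tardos \cite{BHPT} had shown that one can take $c=k-1$.
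\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:general-position}]
The substitution $k=d-1+j$ gives
$$e_d=\min_{k\geq d}\left(k+\frac{k-1}{k-d+1}\right)\leq2d-1.$$

For the lower bound, let $n$ be large in terms of $d,m$, and let $A\subseteq\RR^d$ be an $n$-element set with at most $m$ elements in each proper subspace. We may assume that $K:=|\FS(A)|/n^2\leq n^{2d-3}$. The abelian groups $\RR^d$ and $\RR$ are isomorphic, so Theorem~\ref{thm:main} applies to $A$. We use it with rank $2d$, so that $|A_2|=o(n)$, and then apply Lemma~\ref{lem:markov} to $A_1$ with $\delta=1/2$. This gives $k\leq2d$, a homomorphism $\varphi:\ZZ^k\to\RR^d$, and positive integers $s_1,\ldots,s_k$ with
$$s_1\cdots s_k\ll_dn^{-k}|\FS(A)|,$$
together with a set $B\subseteq\ZZ^k\cap\prod_j[-s_j,s_j]$ of size at least $n/4$ that $\varphi$ maps injectively into $A$.

Extend $\varphi$ to a linear map $\RR^k\to\RR^d$. A subspace of dimension at most $d-1$ maps to a proper subspace, so it contains at most $m$ points of $B$. In particular $k\geq d$, and (a) with $q=d-1$ gives $n\ll_{d,m}(s_1\cdots s_k)^{(k-d+1)/(k-1)}$. Therefore
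$$|\FS(A)|\gg_{d,m}n^{k+(k-1)/(k-d+1)}\geq n^{e_d}.$$

For the upper bound, let $k$ attain the minimum defining $e_d$. By (b), for some $N$ with $N^k\ll_dn^{(k-1)/(k-d+1)}$ there is an $n$-element set $B\subseteq[N]^k$ with at most $c(k,d-1)$ points in each subspace of dimension $d-1$. Let $A$ be the image of $B$ under a generic linear map $\RR^k\to\RR^d$. Such a map is injective on $B$ and preserves the linear independence of $d$-element subsets of $B$. Hence each proper subspace of $\RR^d$ contains at most $c(k,d-1)$ elements of $A$, while
$$|\FS(A)|\leq|\FS(B)|\leq(nN+1)^k\ll_dn^{e_d}.$$
When $d\in\{3,4\}$, the minimum is attained at $k=d$, where we can take $c=d-1$.
\end{proof}

\section{Further directions}\label{sec:open}

\subsection{Extensions of Theorem~\ref{thm:main}}
Our implicit constants grow quickly with $d$. The example in the introduction leaves open whether one can take $|A_2|\ll dK^{1/d}$ for $K\geq2$, with an absolute constant. This would give $O(\log K)$ exceptional elements at rank about $\log K$.

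\subsection{Extensions of Theorem~\ref{thm:zonotope}}
The multiset of $n$ ones shows that the exponent in $|\FS(A)|\leq\rho(A)^{-C}$ cannot be smaller than $2$. Our proof gives a much larger value, and it would be interesting to find the best one. We also do not know whether zonotopes are necessary: does every finite $A\subseteq\RR$ have a lift of box size $|\FS(A)|^{O(1)}$?

\subsection{More on general position}
For $d\geq5$, Theorem~\ref{thm:general-position} and the construction above with $k=d$ give $n^{e_d}\ll_df_d(n,d-1)\ll_dn^{2d-1}$, and the two exponents differ. The first undetermined case is $n^{17/2}\ll f_5(n,4)\ll n^9$.

\end{document}
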